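\documentclass[preprint,11pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.35cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Prob}{\mathbb P}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\UA}{\operatorname{UA}}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{frontmatter}

\title{Slowly Divergent Weighted Trajectories from Minkowski's Theorem}
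\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a planar weight $w=(w_1,w_2)$ with largest entry $w_1$.
B.~Yang proved, for unequal weights, that the $w$-singular vectors
whose trajectories diverge no faster than an arbitrarily prescribed
rate form a set of Hausdorff dimension $2-(1+w_1)^{-1}$.  The upper
bound is the known one for all $w$-singular vectors.  We give a short
proof of the lower bound that uses only Minkowski's convex body theorem
and the mass distribution principle.  Each rational approximation is
obtained from the preceding one by applying Minkowski's theorem at a
random nearby point, so the children of a vertex need not be counted or
separated.  The proof includes equal weights and also recovers Yang's
theorem on subpower rates of uniform approximation.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $w=(w_1,w_2)$ be a weight with
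\[
 w_1\ge w_2>0,\qquad w_1+w_2=1.
\]
The set $\Sing_w(2)$ of \emph{$w$-singular} vectors consists of those
$x\in\R^2$ for which, given $\eps>0$, the system
\[
 \max_{i=1,2}\abs{qx_i-p_i}^{1/w_i}<\eps/Q,\qquad 1\le q<Q,
\]
has a solution $(p,q)\in\Z^2\times\Z$ once $Q$ is large enough.  With
\[
 a_t=\diag(e^{w_1t},e^{w_2t},e^{-t}),
 \qquad
 u_x=\begin{pmatrix}1&0&-x_1\\0&1&-x_2\\0&0&1\end{pmatrix},
\]
the depth of the lattice $a_tu_x\Z^3$ in the cusp is measured by
\[
 W_x(t)=\log\min_{0\ne y\in a_tu_x\Z^3}
 \max\{\abs{y_1}^{1/w_1},\abs{y_2}^{1/w_2},\abs{y_3}\}.
\]
By the correspondence of Dani \cite{Dani}, $x$ is $w$-singular exactly
when $W_x(t)\to-\infty$.

For equal weights, Cheung \cite{Cheung} showed that the singular pairs
have Hausdorff dimension $4/3$ and that the divergence can be
arbitrarily slow.  Cheung and Chevallier \cite{CC} found the dimension
in $\R^d$.  Das, Fishman, Simmons, and Urba\'nski
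\cite[Theorem~3.12]{DFSU} deduced from their variational principle that
slow divergence costs no dimension.  For general planar weights, Liao,
Shi, Solan, and Tamam (LSST) \cite[Theorem~1.1]{LSST} proved that
\begin{equation}\label{eq:upper}
 \dim_H\Sing_w(2)\le s_w:=2-\frac1{1+w_1},
\end{equation}
and that equality holds.  The weighted formula in $\R^d$ follows from
the lower bound of Kim and Park \cite{KimPark} and the upper bound of
Yang and Zhu \cite{YangZhu}.

Given a function $f:[0,\infty)\to(0,\infty)$ tending to zero, put
\[
 E_{f,w}=\{x\in\Sing_w(2):W_x(t)\ge\log f(t)\text{ for all large }t\}.
\]
The following theorem is due to Yang \cite[Theorem~1.1]{Yang} when
$w_1>w_2$, and follows from \cite{DFSU} when $w_1=w_2$.

\begin{theorem}\label{thm:main}
If $f:[0,\infty)\to(0,\infty)$ tends to zero, then $\dim_HE_{f,w}=s_w$.
\end{theorem}

Our purpose is to give a short proof.  As in \cite{Yang}, the upper
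bound is \eqref{eq:upper}, and the content lies in the lower bound.
Yang derives it from the self-affine dimension theorem and three
lattice-point estimates of LSST
\cite[Theorem~2.1 and Lemmas~3.7, 3.9, 3.10]{LSST}, to which he adds a
count of children, a separation estimate, and an analysis of balance
times.  We use none of these, nor the lower bound for
$\dim_H\Sing_w(2)$.

We construct $x$ as a limit of rational points whose denominators grow
by a factor of about $N$ at each step.  To find the next point, we
choose a random target in a rectangle near the current one and
approximate it by Minkowski's theorem.  Up to small losses, the error
is a fraction $N^{-w_1}$ of the width of the rectangle and a fraction
$N^{-1-w_2}$ of its height.  These fractions bound the probability that
the step heads for a prescribed first or second coordinate.  Since a
step contracts the $i$-th coordinate by about $N^{-1-w_i}$, the
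resulting measure has dimension at least
\begin{equation}\label{eq:sigma}
 \frac{\sigma_1}{1+w_1}+\frac{\sigma_2}{1+w_2}=s_w,
 \qquad\text{where }\sigma_1=w_1,\quad\sigma_2=1+w_2.
\end{equation}
The step can be repeated with the same parameters as often as we like,
which makes the divergence as slow as required.

The same construction gives the second theorem of \cite{Yang}.  For a
positive function $\Phi$, let $\UA_w(\Phi)$ be the set of $x\in\R^2$
such that, for every large $Q$, some $(p,q)\in\Z^2\times\Z$ satisfies
$1\le q\le Q$ and $\max_i\abs{qx_i-p_i}^{1/w_i}\le\Phi(Q)$.

\begin{theorem}\label{thm:uniform}
Suppose that $\Phi(Q)=Q^{-1}\exp(-\mu(\log Q)^\nu)$ for large $Q$,
where $\mu>0$ and $0<\nu<1$.  Then $\UA_w(\Phi)$ and
$\Sing_w(2)\setminus\UA_w(\Phi)$ both have Hausdorff dimension $s_w$.
\end{theorem}

Several ingredients come from earlier work.  Farey lattices, and the
passage from one rational point to the next along a primitive vector of
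such a lattice, go back to \cite{Cheung,CC}; weighted versions appear
in \cite{LSST,YangZhu,Park}.  The proportions of our rectangles are
those of LSST, and the shape of our convex body corresponds to their
auxiliary rescaling $\diag(e^{(w_1-w_2)t},e^{2w_2t},e^{-t})$.  Applying
Minkowski's theorem at every point and discarding a set of small
measure is the standard way to prove ubiquity; see \cite{BDV} and, for
rectangles, \cite{WangWu}.  Adapting the return times to $f$ is the
strategy of \cite{Yang}.  Mirzadeh \cite{Mirzadeh} proves a related
mass estimate by concatenating orbit segments whose parameters range
over sets of positive volume.  His returns come from quantitative
nondivergence, and the vectors he constructs are not singular.

\emph{Organization of the paper.}
Section~\ref{sec:step} carries out one step of the construction.
Section~\ref{sec:tree} iterates it and bounds the dimension of the
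limit set.  Theorems~\ref{thm:main} and~\ref{thm:uniform} follow in
Sections~\ref{sec:main} and~\ref{sec:uniform} from two choices of the
parameters.

\section{Farey lattices and the inductive step}\label{sec:step}

We write $\norm{\cdot}$ for the sup norm, $\lambda_1$ for the least norm
of a nonzero vector of a lattice, and $\abs{B}$ for the area of a planar
set $B$.  The constants implied by $\ll$ are absolute.  Put
$e_3=(0,0,1)$ and $D_z=\diag(z^{w_1},z^{w_2})$ for $z>0$, so that
$\det D_z=z$.

Write $\theta\in\Q^2$ as $p/q$, with $(p,q)\in\Z^3$ primitive and
$q\ge1$, and define
\[
 \Lambda_\theta=a_{\log q}u_\theta\Z^3
 =\bigl\{\bigl(D_q(m-n\theta),\,n/q\bigr):(m,n)\in\Z^2\times\Z\bigr\},
 \qquad
 L_\theta=D_q(\Z^2+\Z\theta).
\]
The normalized Farey lattice $L_\theta$ is the projection of
$\Lambda_\theta$ to the first two coordinates.  Both lattices have
covolume one, and
\begin{equation}\label{eq:vertical}
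 \Lambda_\theta\cap\R e_3=\Z e_3.
\end{equation}
We call $\theta$ \emph{$K$-regular} if $\lambda_1(L_\theta)\ge K^{-3}$.

A pair $(K,N)$ of positive real numbers is \emph{admissible} if
\[
 K\ge K_*,\qquad \log N\le K,\qquad K^{10}\le N^{w_2},
\]
where the absolute constant $K_*\ge8$ is fixed in the proof of
Lemma~\ref{lem:minkowski}.  Only the case $N=e^K$ is needed for
Theorem~\ref{thm:main}.  To an admissible pair we attach
\[
 \ell_i=K^{-1}N^{-w_i},\qquad
 B=[\ell_1,2\ell_1]\times[\ell_2,2\ell_2],\qquad
 r_1=K^{-4}N^{w_2-w_1},\qquad r_2=K^4N^{-2w_2}.
\]
These quantities satisfy
\begin{equation}\label{eq:parameters}
 r_1r_2N=1,\qquad \abs B=K^{-2}N^{-1},\qquad r_2<\ell_2,\qquad
 r_i\le K^{-4}\ell_i/\ell_2\le K^{-4}.
\end{equation}
For the rest of this section, $(K,N)$ is admissible and $\theta=p/q$ is
$K$-regular.

\subsection{Approximating a target}

\begin{lemma}\label{lem:minkowski}
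For every $\xi\in B$ there is a primitive vector
$v=(\alpha,z)\in\Lambda_\theta$, where $\alpha\in L_\theta$, such that
\begin{equation}\label{eq:body}
 0<z\le N,\qquad
 \abs{\alpha_i-z\xi_i}\le r_i,\qquad
 \tfrac12z\ell_i\le\alpha_i\le3z\ell_i\qquad(i=1,2).
\end{equation}
Write $\alpha=k\beta$, with $k$ a positive integer and $\beta$ primitive
in $L_\theta$.  The set $G$ of those $\xi\in B$ for which $v$ can be
chosen with $\beta_2\ge K^{-3}N^{w_1}$ has area at least $\abs B/2$.
\end{lemma}

\begin{proof}
The inequalities $\abs z\le N$ and $\abs{\alpha_i-z\xi_i}\le r_i$ define
a compact symmetric convex body of volume $8$.  By Minkowski's theorem
\cite[Chapter~III]{Cassels}, such a body contains a nonzero vector of
any lattice of covolume one.  It therefore contains a primitive
$v=(\alpha,z)\in\Lambda_\theta$ with $z\ge0$.  It does not contain
$e_3$, because $r_2<\ell_2\le\xi_2$.  Hence $\alpha\ne0$ by
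\eqref{eq:vertical}, and
\[
 K^{-3}\le\norm\alpha\le2z\ell_2+K^{-4}.
\]
Thus $z\ell_2\ge2K^{-4}$, and \eqref{eq:parameters} gives
$r_i\le z\ell_i/2$.  This proves \eqref{eq:body}.

Put $\gamma=\ell_1/\ell_2=N^{w_2-w_1}\le1$.  By \eqref{eq:body}, the
vectors $\alpha$ and $\beta$ lie in the cone
\[
 \cC=\{y\in\R^2:0<y_1\le6\gamma y_2\}.
\]
Regularity of $\theta$ then gives $\beta_2\ge K^{-3}/6$, and so
$k=\alpha_2/\beta_2\le18K^2N^{w_1}\le N$.

We bound the proportion of $B$ on which a given $\beta$ can occur.  A
given $v$ confines $\xi$ to a rectangle of area
$4r_1r_2z^{-2}=4K^2z^{-2}\abs B$.  For given $\beta$ and $k$, the
possible values of $z$ differ by integers, by \eqref{eq:vertical}, and
they are at least $k\beta_2/(3\ell_2)\ge1$.  The sum of $z^{-2}$ over
these values is therefore at most $6\ell_2/(k\beta_2)$.  Since
$\log N\le K$, the proportion in question is at most
\begin{equation}\label{eq:one-beta}
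 \sum_{k\le N}\frac{24K^2\ell_2}{k\beta_2}
 \ll\frac{K^2N^{-w_2}}{\beta_2}.
\end{equation}

The triangle $\cC\cap\{y_2\le h\}$ has area $3\gamma h^2$.  Order the
primitive vectors of $L_\theta$ in it by slope.  Consecutive vectors
span, with the origin, nonoverlapping triangles of area at least $1/2$,
so there are at most $1+6\gamma h^2$ such vectors.  Now put
$H=K^{-3}N^{w_1}$ and sum \eqref{eq:one-beta} over the ranges
$h/2<\beta_2\le h$, where $h=H,H/2,H/4,\ldots$ and $h\ge K^{-3}/6$.
This gives
\[
 \frac{\abs{B\setminus G}}{\abs B}
 \ll K^2N^{-w_2}\sum_h\Bigl(\frac1h+\gamma h\Bigr)
 \ll K^2N^{-w_2}(K^3+\gamma H)
 =K^5N^{-w_2}+K^{-1}\le\frac2K.
\]
We fix $K_*$ so large that the left side is at most $1/2$.
\end{proof}

\subsection{Choosing a child}

Only finitely many $v$ occur in Lemma~\ref{lem:minkowski}.  List them,
and assign to each $\xi\in G$ the first one that satisfies
\eqref{eq:body} and $\beta_2\ge K^{-3}N^{w_1}$.  Then
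\[
 v=(\alpha,z)=\bigl(D_q(p'-q'\theta),\,q'/q\bigr)
\]
for a primitive $(p',q')\in\Z^3$ with $q'\ge1$.  We call
$\theta'=p'/q'$ the \emph{child of $\theta$ with target $\xi$}.  The set
$G$ is a finite union of rectangles, and $\xi\mapsto\theta'$ is a Borel
map with finitely many values.

\begin{lemma}\label{lem:child}
The child $\theta'$ is $K$-regular.  Moreover, for $i=1,2$,
\begin{gather}
 K^{-3}N\le q'/q\le N,\qquad
 q^{1+w_i}\abs{\theta_i'-\theta_i}\le3\ell_i,\label{eq:child-size}\\
 \bigl|q^{1+w_i}(\theta_i'-\theta_i)-\xi_i\bigr|
 \le K^8N^{-\sigma_i}\ell_i.\label{eq:child-target}
\end{gather}
\end{lemma}

\begin{proof}
We have $q'/q=z$ and $q^{1+w_i}(\theta_i'-\theta_i)=\alpha_i/z$.  Also
$z\ge\beta_2/(3\ell_2)\ge K^{-3}N$, so
\[
 r_1/z\le N^{-w_1}\ell_1,\qquad r_2/z\le K^8N^{-1-w_2}\ell_2.
\]
Thus \eqref{eq:child-size} and \eqref{eq:child-target} follow from
\eqref{eq:body}.

For regularity, put $b=z^{-1}D_z\beta$.  Then
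$0<b_i\le3z^{w_i}\ell_i\le3/K$ and $b_2=z^{-w_1}\beta_2\ge K^{-3}$.  A
nonzero vector $g=D_{q'}(m-n\theta')$ of $L_{\theta'}$ can be written as
\[
 g=D_z(y-s\alpha/z),\qquad
 (y,s)=\bigl(D_q(m-n\theta),\,n/q\bigr)\in\Lambda_\theta.
\]
Hence $\det(b,g)=\det(\beta,y)$, which is an integer because
$\beta,y\in L_\theta$.  If this integer is nonzero, then
$1\le2\norm b\norm g$, and so $\norm g\ge1$.  Otherwise $y=j\beta$ with
$j\in\Z$, and
\[
 g=(jz-ks)\,b,\qquad (jz-ks)\,e_3=jv-k(y,s)\in\Lambda_\theta.
\]
By \eqref{eq:vertical}, $g$ is then a nonzero integer multiple of $b$,
and $\norm g\ge K^{-3}$.
\end{proof}

\section{The random construction}\label{sec:tree}

\subsection{Construction of the tree}

A \emph{schedule} is a sequence of admissible pairs $(K_n,N_n)_{n\ge0}$,
nondecreasing in both entries, such that
\begin{equation}\label{eq:schedule}
 K_n\to\infty,\qquad \log K_n=o(\log N_n),\qquad \log N_n=o(S_n),
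 \qquad\text{where }S_n=\sum_{j<n}\log N_j.
\end{equation}
Fix a schedule, and let $\ell_{n,i}$ and $B_n$ be the lengths and the
rectangle attached to $(K_n,N_n)$.

The root is $\theta_0=0$, which is $K_0$-regular because its Farey
lattice is $\Z^2$.  Given a $K_n$-regular point $\theta_n=p_n/q_n$,
apply Section~\ref{sec:step} with the pair $(K_n,N_n)$.  Choose a target
$\xi_n$ in the resulting set $G_n(\theta_n)\subseteq B_n$, and let
$\theta_{n+1}$ be the corresponding child.  It is $K_n$-regular, hence
$K_{n+1}$-regular, so the construction continues indefinitely.

Put $t_n=\log q_n$.  Since $K_n^{-3}N_n\ge e$, it follows from
\eqref{eq:child-size} that
\begin{equation}\label{eq:times}
 1\le t_{n+1}-t_n\le\log N_n,\qquad n\le t_n\le S_n.
\end{equation}
In particular, the bound $3\ell_{n,i}q_n^{-1-w_i}$ for
$\abs{\theta_{n+1,i}-\theta_{n,i}}$ is at least halved at each step.
Therefore $\theta_n$ converges to a point $x$, and
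\begin{equation}\label{eq:tail}
 q_n^{1+w_i}\abs{x_i-\theta_{n,i}}\le6\ell_{n,i}
 \qquad(n\ge0,\ i=1,2).
\end{equation}
Let $F$ be the set of all such limits.  It is compact, because the tree
is finitely branching and the convergence is uniform.

\subsection{Singularity and the lower envelope}

\begin{lemma}\label{lem:envelope}
Let $x=\lim\theta_n\in F$.  For every $n\ge0$,
\begin{alignat}{2}
 \max_{i=1,2}\abs{q_nx_i-p_{n,i}}^{1/w_i}&\le\frac6{K_nQ}
 &\qquad&(q_n<Q\le q_{n+1}),\label{eq:singular}\\
 W_x(t)&\ge-\frac2{w_2}\log N_n
 &&(t_n\le t\le t_{n+1}).\label{eq:envelope}
\end{alignat}
In particular, $F\subseteq\Sing_w(2)$.
\end{lemma}

\begin{proof}
If $Q\le q_{n+1}\le N_nq_n$, then \eqref{eq:tail} gives
$\abs{q_nx_i-p_{n,i}}\le(6/K_n)Q^{-w_i}$.  This implies
\eqref{eq:singular}, since $6/K_n\le1$.  As $K_n\to\infty$, the vector
$x$ is $w$-singular.

Next, put $y_i=q_n^{1+w_i}(x_i-\theta_{n,i})$.  Then $\norm y\le1$ and
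\[
 a_tu_x\Z^3=a_{t-t_n}u_y\Lambda_{\theta_n}.
\]
Regularity and \eqref{eq:vertical} give
$\lambda_1(\Lambda_{\theta_n})\ge K_n^{-3}$.  For $t_n\le t\le t_{n+1}$,
the inverses of $u_y$ and $a_{t-t_n}$ have operator norms at most $2$
and $N_n$.  Every nonzero vector of $a_tu_x\Z^3$ thus has a coordinate
of absolute value at least $(2N_nK_n^3)^{-1}\ge N_n^{-2}$.  The
exponents in the definition of $W_x$ are at most $1/w_2$, and
\eqref{eq:envelope} follows.
\end{proof}

\subsection{Hausdorff dimension of the limit set}

We use the mass distribution principle \cite[Section~4.1]{Falconer}: if
a Borel probability measure on $F$ gives mass at most $\rho^s$ to every
axis-parallel square of sufficiently small side $\rho$, then
$\dim_HF\ge s$.

\begin{proposition}\label{prop:dimension}
For every schedule, $\dim_HF\ge s_w$.
\end{proposition}

\begin{proof}
Choose the targets at random: given $\xi_0,\ldots,\xi_{n-1}$, let
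$\xi_n$ be uniformly distributed on $G_n(\theta_n)$.  By
Lemma~\ref{lem:minkowski}, this conditional law is at most twice the
uniform law on $B_n$.  The limit $x$ is a random point of $F$.

Let $U$ be an axis-parallel square with center $\kappa$ and side
$\rho<1$.  For $i=1,2$, let $n_i$ be the least $n\ge0$ such that
\[
 (1+w_i)S_{n+2}>\log(1/\rho).
\]
Suppose that $x\in U$ and $n<n_i$.  Since $q_n\le e^{S_n}$ and
$K_n\le N_n\le N_{n+1}$,
\[
 q_n^{1+w_i}\abs{\kappa_i-x_i}
 \le(N_nN_{n+1})^{-1-w_i}\le N_n^{-1-w_i}\ell_{n,i}.
\]
By \eqref{eq:tail} at level $n+1$ and \eqref{eq:child-size},
\[
 q_n^{1+w_i}\abs{x_i-\theta_{n+1,i}}
 \le6(q_n/q_{n+1})^{1+w_i}\ell_{n+1,i}
 \le6K_n^6N_n^{-1-w_i}\ell_{n,i}.
\]
Add these two estimates to \eqref{eq:child-target} and use
$\sigma_i\le1+w_i$.  We find that $x\in U$ implies
\begin{equation}\label{eq:constraint}
 \bigl|\xi_{n,i}-q_n^{1+w_i}(\kappa_i-\theta_{n,i})\bigr|
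 \le2K_n^8N_n^{-\sigma_i}\ell_{n,i}
 \qquad(i=1,2,\ 0\le n<n_i).
\end{equation}

Each inequality in \eqref{eq:constraint} confines $\xi_{n,i}$ to an
interval determined by the earlier targets.  Its length is
$4K_n^8N_n^{-\sigma_i}$ times the $i$-th side of $B_n$.  Given the
earlier targets, the inequalities with index $n$ therefore hold with
probability at most $\prod_{i:\,n<n_i}8K_n^8N_n^{-\sigma_i}$.
Multiplying over $n$, we obtain
\[
 \Prob(x\in U)\le\prod_{i=1}^2\prod_{n<n_i}8K_n^8N_n^{-\sigma_i}.
\]
The right side does not depend on $\kappa$.  As $\rho\to0$, both $n_i$
tend to infinity, and by \eqref{eq:schedule} the $i$-th inner product
equals $\exp(-(\sigma_i-o(1))S_{n_i})$.  Also by \eqref{eq:schedule},
$S_{n_i}\sim S_{n_i+2}>\log(1/\rho)/(1+w_i)$.  In view of
\eqref{eq:sigma},
\[
 \Prob(x\in U)\le\rho^{\,s_w-o(1)}.
\]
The mass distribution principle thus applies to the law of $x$ for
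every $s<s_w$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $A$ such that $(K,e^K)$ is admissible for every $K\ge A$, and set
\[
 K_n=\max\Bigl\{A,\ \min\Bigl\{\sqrt n,\
 \frac{w_2}2\inf_{t\ge n}\log\frac1{f(t)}\Bigr\}\Bigr\},
 \qquad N_n=e^{K_n}.
\]
The sequence $K_n$ is nondecreasing, and it tends to infinity because
$f(t)\to0$.  Since $S_n\ge n$ and $K_n\le\sqrt n$ for large $n$, this is
a schedule.  By Lemma~\ref{lem:envelope} and
Proposition~\ref{prop:dimension}, its limit set $F$ lies in $\Sing_w(2)$
and has dimension at least $s_w$.

Let $x\in F$, and let $n$ be so large that $K_n>A$.  Every
$t\in[t_n,t_{n+1}]$ satisfies $t\ge n$ by \eqref{eq:times}, so
\eqref{eq:envelope} gives
\[
 W_x(t)\ge-\frac{2K_n}{w_2}\ge\log f(t).
\]
These intervals cover all large $t$.  Hence
$F\subseteq E_{f,w}\subseteq\Sing_w(2)$, and \eqref{eq:upper} completes
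the proof.
\end{proof}

\section{Weighted uniform approximation}\label{sec:uniform}

As in \cite[Section~6]{Yang}, one half of Theorem~\ref{thm:uniform}
comes from a schedule of power type and the other from
Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Since $Q\Phi(Q/2)\to0$, we have $\UA_w(\Phi)\subseteq\Sing_w(2)$.  Both
upper bounds therefore follow from \eqref{eq:upper}.

Choose $\nu<\nu_1<\nu_2<1$, and define recursively
\[
 \log K_n=(A+S_n)^{\nu_1},\qquad \log N_n=(A+S_n)^{\nu_2}.
\]
For large $A$ this is a schedule.  Let $x$ belong to its limit set $F$.
If $q_n<Q\le q_{n+1}$, then $\log Q\le S_{n+1}\sim S_n$, and so
$6/K_n\le Q\Phi(Q)$ once $n$ is large.  By \eqref{eq:singular},
$F\subseteq\UA_w(\Phi)$, and Proposition~\ref{prop:dimension} gives
$\dim_H\UA_w(\Phi)\ge s_w$.

Finally, let $x\in\UA_w(\Phi)$, and put
$t=\log Q+\frac\mu2(\log Q)^\nu$.  For large $Q$, the approximation
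available at height $Q$ gives
\[
 W_x(t)\le\log\max\{e^t\Phi(Q),e^{-t}Q\}
 =-\frac\mu2(\log Q)^\nu<-\log(1+t).
\]
Thus $E_{f,w}\subseteq\Sing_w(2)\setminus\UA_w(\Phi)$ for
$f(t)=(1+t)^{-1}$, and Theorem~\ref{thm:main} gives the remaining lower
bound.
\end{proof}

\end{document}
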